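\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Interpolation and Approximation by Binary Darboux Transformations for the Sasa-Satsuma Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary Darboux transformation of Nimmo and Yilmaz produces finite-parameter families of quasigrammian solutions of the Sasa-Satsuma equation. We study its infinite iteration. Given arbitrary smooth profiles on the whole line at an arbitrary discrete set of times, with no condition on their size or growth, we construct a smooth solution on the plane which takes exactly these profiles. It is a limit of quasigrammians built on any smooth global seed. The same solution can be made to follow a compatible local solution, with an error that decays in time as fast as we please, provided that the time slices of its domain are intervals. This condition is necessary for domains that are the interior of their closure. Solutions with compact support in time and time-periodic solutions through any profile are obtained as examples.
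\end{abstract}

\quad{\it Keywords:} Sasa-Satsuma equation; Binary Darboux transformation; Quasigrammians; Interpolation.

\quad{\it 2020 Mathematics Subject Classification:} 35Q53, 37K35, 37K15, 35A35, 93B05

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation is an integrable model of pulses in optical fibres \cite{ZS}. For very short pulses it has to be corrected by third-order terms \cite{KH}, and only a few such corrections remain integrable. The one found by Sasa and Satsuma \cite{SS} becomes, after a change of variables,
\begin{equation}\label{SS}
u_t+u_{xxx}+6|u|^2u_x+3u\left(|u|^2\right)_x=0 .
\end{equation}
We refer to \eqref{SS} as the SS equation.

Nimmo and Yilmaz \cite{NY} constructed a binary Darboux transformation (BDT) for \eqref{SS} and wrote its iterates as quasigrammians. The stock of explicit solutions has since been enlarged by high-order solutions \cite{Ling}, multi-breathers \cite{WWSF} and rogue waves \cite{WZSF}. Each of these families depends on finitely many parameters. Inverse scattering treats decaying data \cite{HL} and data with non-vanishing boundary values \cite{WF}. For related equations, solutions are known for more general data. Examples are the NLS equation with five bounded derivatives \cite{KWXZ} and the modified KdV equation in classes growing at most like $|x|^{1/2}$ \cite{KPST,Gon}. In these results the solution is prescribed at one time, and its behaviour at infinity is restricted.

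It is natural to ask how much of the solution space such constructions reach. Ganzha \cite{Gan} proved a local density theorem for iterated Moutard transformations, and Grinevich \cite{Gri} approximated periodic solutions of the focusing NLS equation by finite-gap ones. More is known for linear equations. Kalmes \cite{Kal} proved Runge theorems for operators with a single characteristic direction. Linear heat and KdV equations on unbounded domains can be steered exactly once growth conditions are dropped \cite{Jon,Ros}. Approximation theorems pass from the heat equation to Burgers' equation by linearisation \cite{GT}.

In the present paper, we prove that limits of the quasigrammians of \cite{NY} solve a simultaneous interpolation and approximation problem (Theorem \ref{main}). A smooth solution of \eqref{SS} on $\R^2$ can be required to do three things at once:
\begin{enumerate}
\item[(i)] take arbitrary smooth profiles, exactly and on the whole line, at any discrete set of times;
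\item[(ii)] approximate a compatible local solution, with any prescribed error $\varepsilon(t)>0$, on a set which may be unbounded in time;
\item[(iii)] arise from one infinite chain of BDTs applied to any given smooth global seed.
\end{enumerate}
In (ii) the time slices of the domain must be intervals, and Theorem \ref{sharp} shows that this cannot be dropped. We know of no earlier result of type (i) for \eqref{SS}, even for two times. The proof uses a dressing argument, valid for large data, to reach two profiles approximately. The remaining error is then removed by a local argument, arranged to take place near solutions that have been fixed in advance.

The paper is arranged as follows. Section \ref{conv} fixes notation. In Section \ref{EV}, we attach spectral functions to arbitrary local solutions. In Section \ref{DT}, we recover a solution from its spectral function and approximate it by iterated BDTs. The main theorem is stated and proved in Section \ref{QG}. Particular solutions, including the one that shows sharpness, are given in Section \ref{PS}, and Section \ref{Con} concludes.

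\subsection{Quasideterminants and conventions}\label{conv}

The only quasideterminants that we need are
\[
\begin{vmatrix}A&B\\ C&\boxed{d}\end{vmatrix}=d-CA^{-1}B .
\]
An asterisk denotes the complex conjugate and a dagger the Hermitian conjugate. We write $p=(x,t)$ and $\db=\partial/\partial\lambda^*$. By $\chi_\rho(\lambda)\in[0,1]$ we denote a smooth radial cutoff, equal to $1$ for $|\lambda|\le\rho$ and to $0$ for $|\lambda|\ge2\rho$.

A \emph{solution} is a $C^\infty$ solution of \eqref{SS}, smooth up to the boundary if its domain is a closed rectangle or strip. Its \emph{profile} at time $t$ is $u(\cdot,t)$. Convergence of solutions and profiles means uniform convergence of every derivative on compact sets.

The letters $\Delta,\Delta'$ denote compact intervals of positive length. A \emph{box} is a set $K=\Delta\times[t_1,t_2]$ with $t_1\le t_2$, and it is a \emph{rectangle} if $t_1<t_2$. If $t_1=t_2$, a solution on $K$ is any smooth function of $x$, and all equations containing $\partial_t$ are omitted. We identify $\Delta$ with the box $\Delta\times\{0\}$. We write $\mathcal E$ for a linear extension operator from $\Delta$ to $\R$ which is bounded on $H^s$ for all integers $s\ge0$ and whose values have a fixed compact support \cite{See}.

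Equation \eqref{SS} is invariant under translations and under the reflection $(x,t)\mapsto(-x,-t)$. It also expresses all $t$-derivatives through $x$-derivatives. Hence two solutions with the same profile on a common horizontal side \emph{glue} to a smooth solution.

\section{The eigenvalue problems and their spectral functions}\label{EV}

Put $q=(u,u^*)^T$. The Lax pair of \eqref{SS} is $L=\partial_x+U$, $M=\partial_t+V$ \cite{SS,NY}, where
\[
U=J\lambda+R,\qquad V=4J\lambda^3+4R\lambda^2-2Q\lambda+W,\qquad J=\diag(i,i,-i),
\]
\[
R=\begin{pmatrix}0&-q\\ q^\dagger&0\end{pmatrix},\quad
Q=i\begin{pmatrix}qq^\dagger&q_x\\ q_x^\dagger&-q^\dagger q\end{pmatrix},\quad
W=\begin{pmatrix}q_xq^\dagger-qq_x^\dagger&q_{xx}+2qq^\dagger q\\ -(q_{xx}+2qq^\dagger q)^\dagger&0\end{pmatrix}.
\]
For $3\times3$ matrices, the subscripts $11,12,21,22$ always refer to this block decomposition. Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $S=\diag(\sigma,1)$, and define
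\[
g^\sharp(\lambda)=g(\lambda^*)^\dagger,\qquad g^\flat(\lambda)=S\,g(-\lambda^*)^*S .
\]
Then $\db(g^\sharp)=(\db g)^\sharp$ and $\db(g^\flat)=-(\db g)^\flat$. We call $g$ \emph{symmetric} if $g^\sharp g=I$ and $g^\flat=g$.

In this section $u$ is a solution on a box $K$ containing the origin. Its \emph{frame} $E(p,\lambda)$ is the matrix solution of $L(E)=M(E)=0$ with $E(0,\lambda)=I$. It is entire in $\lambda$ and symmetric. The frame of $u=0$ is $e^{-J\omega}$, where
\[
\omega=\lambda x+4\lambda^3t,\qquad |e^{-2i\omega}|=e^{2x\Im\lambda+8t\Im\lambda^3}.
\]

If an eigenfunction is proportional to $(w^T,1)^T$ with $w\in\C^2$, then
\begin{equation}\label{ric}
w_x=-2i\lambda w+q+wq^\dagger w,\qquad w_t=-V_{12}-V_{11}w+wV_{22}+wV_{21}w .
\end{equation}
The first equation has a unique formal solution
\begin{equation}\label{formal}
\hat w=\sum_{j\ge1}w_j\lambda^{-j}=\frac{q}{2i\lambda}+\frac{q_x}{4\lambda^2}+\cdots,
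\end{equation}
whose coefficients are differential polynomials in $u,u^*$ without constant term. It solves the second equation too. Indeed, since $[L,M]=0$, its defect $\delta$ in that equation satisfies $\delta_x=-2i\lambda\delta+\delta q^\dagger\hat w+\hat wq^\dagger\delta$, and so $\delta$ cannot have a non-zero leading coefficient.

Let $r(\lambda)\in\C^2$ be defined on an unbounded set $\Sigma$. We say that $r$ \emph{fits $u$ on $K$} if, for large $\lambda\in\Sigma$, the solution of \eqref{ric} with $w(0,\lambda)=r(\lambda)$ exists on $K$ and has the asymptotic expansion $\hat w$ uniformly on $K$. We call a function $d(\lambda)$ \emph{$K$-negligible} if
\[
|d(\lambda)|\max_{p\in K}|e^{-2i\omega(p,\lambda)}|=O(|\lambda|^{-k})\quad\text{for every }k .
\]

\begin{lemma}\label{gron}
\emph{(a)} Suppose that $r$ fits $u$ on $K$. Then $r'$ fits $u$ on $K$ if and only if $r'-r$ is $K$-negligible.

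\emph{(b)} Consider an oriented horizontal or vertical segment in $K$. Suppose that $|e^{-2i(\omega(p)-\omega(p'))}|\le c$ for $\lambda\in\Sigma$ whenever $p'$ precedes $p$. If $w\sim\hat w$ at the initial point, then $w$ exists along the segment for large $\lambda\in\Sigma$ and $w\sim\hat w$ there. The estimates depend only on $u$, $c$ and those at the initial point.
\end{lemma}

\begin{proof}
Write \eqref{ric} as $w_x=-2i\lambda w+F_1(w)$ and $w_t=-8i\lambda^3w+F_2(w)$. Consider the tube $|w-w_1/\lambda|\le c_0|\lambda|^{-2}$, where $c_0>\max|w_2|$ and $|\lambda|\ge1$. There $F_1$ and $F_2$ are Lipschitz uniformly in $\lambda$. This is clear for $F_1$. The derivative of $F_2$ is
\[
2i\lambda(qq^\dagger+q^\dagger q)-W_{11}+wV_{21}+V_{21}w ,
\]
and its terms of order $\lambda$ cancel because $V_{21}=4\lambda^2q^\dagger+O(\lambda)$.

For two solutions in the tube, $y=e^{2i\omega}(w'-w)$ therefore satisfies $|y_x|+|y_t|\le c_1|y|$. Hence $|w'-w|(p)$ is bounded above and below by constant multiples of $|e^{-2i\omega(p)}||r'-r|$. If both functions fit, the lower bound shows that $r'-r$ is negligible. Conversely, if $r'-r$ is negligible, the upper bound prevents $w'$ from leaving the tube along a horizontal and then a vertical path, and gives $w'\sim\hat w$. This proves (a).

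The $k$th partial sum of $\hat w$ solves \eqref{ric} up to $O(\lambda^{2-k})$. In the situation of (b), Duhamel's formula and Gronwall's inequality show that $w$ differs from it by $O(\lambda^{2-k})$ as long as $w$ stays in the tube. For $k\ge5$ and large $\lambda$, this estimate keeps $w$ in the tube.
\end{proof}

A \emph{spectral function} is a smooth map $r:\C\to\C^2$ with $|r|\le\frac12$ and $r(\lambda)=\sigma r(-\lambda^*)^*$. We shall use the region
\[
\Gamma=\{\lambda:\ -3|\lambda|^2\le\Im\lambda^3\le-|\lambda|^2\},
\]
in which
\begin{equation}\label{damp}
|e^{-2i\omega}|\le e^{2x\Im\lambda-8t|\lambda|^2}\qquad(t\ge0).
\end{equation}
The next construction uses eigenfunctions normalised at corners, as in the method of Fokas \cite{Fok}.

\begin{lemma}\label{exist}
There is a spectral function $r$ with $|r|\le\frac18$ which fits $u$ on $K$ and for which $\db r$ is $K$-negligible. If $K=\Delta$, we may also require $\db r$ to be supported in the union of $\Gamma$ and a bounded set.
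\end{lemma}

\begin{proof}
Let $K=\Delta$, and extend $u$ to a compactly supported function. Let $w^\pm$ be the solution of the first equation in \eqref{ric} which vanishes for large $\pm x$. By Lemma \ref{gron}(b), $w^\pm\sim\hat w$ on $\Delta$ in the half-plane $\pm\Im\lambda\ge-1$. For large $\lambda$ in this half-plane, $w^\pm$ is holomorphic in $\lambda$. Put
\[
r=\chi\, w^+(0,\lambda)+(1-\chi)\,w^-(0,\lambda),
\]
where $\chi=\chi(\Im\lambda)$ is $1$ for $\Im\lambda\ge-\frac12$ and $0$ for $\Im\lambda\le-\frac23$. By Lemma \ref{gron}(a), the two pieces differ negligibly on their overlap. Hence $r$ fits $u$ and $\db r$ is negligible. The strip $-\frac23\le\Im\lambda\le-\frac12$ lies in $\Gamma$ for large $\lambda$.

Now let $K=\Delta\times[t_1,t_2]$. For $\Im\lambda^3\le1$, take the functions $w^\pm$ of the bottom profile and continue them upwards. For $\Im\lambda^3\ge-1$, take those of the top profile and continue them downwards. By compatibility, the results solve both equations \eqref{ric}. By Lemma \ref{gron}(b), their values at the origin fit $u$ on $K$. This gives four holomorphic functions, defined for large $\lambda$ in the four sets $\{\pm\Im\lambda\ge-1\}\cap\{\pm\Im\lambda^3\ge-1\}$. We combine them by products of cutoffs in $\Im\lambda$ and $\Im\lambda^3$. These cutoffs have polynomially bounded gradients, so Lemma \ref{gron}(a) applies as before.

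In both cases $\sigma r(-\lambda^*)^*$ has the same properties as $r$, because $E^\flat=E$. We average the two functions and multiply by $1-\chi_\rho$ with $\rho$ large.
\end{proof}

\section{Darboux transformations and dressing}\label{DT}

\subsection{Binary Darboux transformation}

We first recall the result of \cite{NY}. Let $u$ be a solution on $\R^2$. Let $\phi=E(p,\lambda_1)c$, with $c\in\C^3\setminus\{0\}$, be an eigenfunction for the eigenvalue $\lambda_1=\xi+i\eta$, where $\xi>0$ and $\eta\ne0$. Define the $3\times2$ matrix $\theta$ and the $2\times2$ matrices $\Lambda,\Omega$ by
\[
\theta=(\phi,S\phi^*),\qquad\Lambda=\diag(\lambda_1,-\lambda_1^*),\qquad\Omega\Lambda-\Lambda^\dagger\Omega=\theta^\dagger\theta .
\]
Both diagonal entries of $\Omega$ equal $|\phi|^2/(2i\eta)$, and the other two have modulus at most $|\phi|^2/(2|\lambda_1|)$. So $\Omega$ is invertible everywhere. The Darboux matrix
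\begin{equation}\label{B}
B(p,\lambda)=I-\theta\Omega^{-1}(\lambda-\Lambda^\dagger)^{-1}\theta^\dagger
\end{equation}
maps eigenfunctions of $u$ to eigenfunctions of a new solution, with potential $\hat R=R+[J,\theta\Omega^{-1}\theta^\dagger]$. It is symmetric, as follows from the equation for $\Omega$ together with $\Omega^\dagger=-\Omega$, $S\theta^*=\theta\sigma$ and $\Omega^*=-\sigma\Omega\sigma$. The matrix $b(\lambda;\lambda_1,c)=B(0,\lambda)$ does not depend on $u$, and the new frame is $BEb^{-1}$.

Now iterate from a seed $u_{[1]}$, using non-real eigenvalues $\lambda_1,\dots,\lambda_n$ with distinct positive real parts. The first $j-1$ Darboux matrices are finite and invertible at $\lambda_j$. So the eigenfunction used at step $j$, whose value $c_j$ at the origin is arbitrary, is the image of an eigenfunction $\phi_j$ of the seed. By \cite{NY}, the result is the quasigrammian
\begin{equation}\label{quasi}
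u_{[n+1]}=u_{[1]}+2i\begin{vmatrix}\Omega(\Theta,\Theta)&\Phi_3^\dagger\\ \Phi_1&\boxed{0}\end{vmatrix}.
\end{equation}
Here $\Phi_1,\Phi_2,\Phi_3$ are the rows of $\Theta=(\phi_1,S\phi_1^*,\dots,\phi_n,S\phi_n^*)$. The potential solves $\Omega\Lambda-\Lambda^\dagger\Omega=\Theta^\dagger\Theta$ with $\Lambda=\diag(\lambda_1,-\lambda_1^*,\dots,\lambda_n,-\lambda_n^*)$. Every step is regular, so \eqref{quasi} is smooth on $\R^2$.

From now on we fix an open disc $\mathbb D$ in the right half-plane, as small as we like, with centre $\xi_0>0$. The next lemma is a density statement of the kind familiar for loop groups \cite{PS,TU}.

\begin{lemma}\label{trotter}
Let $H$ be symmetric and holomorphic at infinity, with $H(\infty)=I$. For large $\rho$, $H$ is a uniform limit on $|\lambda|\ge\rho$ of finite products of matrices $b(\lambda;\lambda_j,c_j)$ with $\lambda_j\in\mathbb D\setminus\R$. The real parts of the $\lambda_j$ can be taken distinct and outside any given finite set.
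\end{lemma}

\begin{proof}
For $|c|=1$ and $\eta\to0$ we have $\Omega^{-1}=2i\eta I+O(\eta^2)$ at the origin. Hence
\[
b(\lambda;\xi+i\eta,c)=I+\eta Y_{\xi,c}+O(\eta^2),\qquad
Y_{\xi,c}=\frac{-2icc^\dagger}{\lambda-\xi}+\left(\frac{-2icc^\dagger}{\lambda-\xi}\right)^{\flat}.
\]
Let $Y=\log H$. Since $Y^\sharp=-Y$, we have $Y=i\sum_{k\ge1}H_k(\lambda-\xi_0)^{-k}$ with Hermitian $H_k$, uniformly on $|\lambda|\ge\rho$. Truncate this series, replace each power by a difference quotient of $(\lambda-\xi)^{-1}$ at real points near $\xi_0$, and diagonalise the coefficients. Using $Y=\frac12(Y+Y^\flat)$, we see that $Y$ is a uniform limit of finite sums $\sum_j\eta_jY_{\xi_j,c_j}$ with real $\eta_j\ne0$. For each such sum,
\[
\Big(\prod_jb(\lambda;\xi_j+i\eta_j/n,c_j)\Big)^n\longrightarrow\exp\sum_j\eta_jY_{\xi_j,c_j}
\]
uniformly. Finally, we perturb the real parts slightly.
\end{proof}

\subsection{Dressing by a $\db$-problem}

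We use $\db$-dressing \cite{ZM}, together with a vanishing argument of Zhou's type \cite{Zho}. Let $C(\lambda)$ be a smooth $3\times3$ matrix with $C^\sharp=C^\flat=-C$, and put $A=e^{-J\omega}Ce^{J\omega}$. We call $C$ \emph{admissible} on a box $K$ if all the norms
\begin{equation}\label{norm}
\|C\|_{K,k}=\sup_{p\in K,\ \lambda\in\C}(1+|\lambda|)^k|A(p,\lambda)|
\end{equation}
are finite. Here $K$ need not contain the origin.

\begin{proposition}\label{dress}
Let $C$ be admissible on $K$. For every $p\in K$, the problem
\begin{equation}\label{dbar}
\db m=mA,\qquad m\to I\quad(\lambda\to\infty)
\end{equation}
has a unique solution $m=m[C]$, and it is symmetric. The matrix $\Psi=me^{-J\omega}$ solves the eigenvalue problems of a solution $u[C]$ on $K$. If $C_n\to C$ in all the norms \eqref{norm}, then $u[C_n]\to u[C]$ on $K$.
\end{proposition}

\begin{proof}
The problem is equivalent to $m=I+\mathcal Km$, where
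\[
(\mathcal Km)(\lambda)=\frac1\pi\int_\C\frac{m(\zeta)A(p,\zeta)}{\lambda-\zeta}\,d^2\zeta .
\]
The operator $\mathcal K$ acts on continuous functions on the Riemann sphere. It sends bounded sets to equicontinuous families which vanish uniformly at infinity, so it is compact. Solutions are smooth in $\lambda$ by elliptic regularity.

Suppose that $m=\mathcal Km$. Since $A^\sharp=-A$, the function $mm^\sharp$ is entire. It tends to zero, so $mm^\dagger=0$ on $\R$ and $m$ vanishes there. On any sufficiently small disc, $\db Y=YA$ has an invertible solution by contraction, and $mY^{-1}$ is holomorphic. Thus $m$ obeys the identity theorem, and $m=0$. By the Fredholm alternative, \eqref{dbar} is uniquely solvable. Liouville's theorem gives $mm^\sharp=I$, and uniqueness gives $m^\flat=m$.

Derivatives in $p$ multiply the entries of $A$ by polynomials in $\lambda$. Hence $\mathcal K$ and $(I-\mathcal K)^{-1}$ are smooth in $p$ and, with all their derivatives, continuous in $C$. Expanding the kernel gives
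\[
m\sim I+\sum_{j\ge1}m_j\lambda^{-j},\qquad m_j=\frac1\pi\int_\C\zeta^{j-1}mA\,d^2\zeta ,
\]
and this expansion may be differentiated in $p$.

We have $\db\Psi=\Psi C$ with $C$ independent of $p$, so $-\Psi_x\Psi^{-1}$ and $-\Psi_t\Psi^{-1}$ are entire. They are therefore the polynomial parts of $\lambda Z$ and $4\lambda^3Z$, where $Z$ is the expansion of $mJm^{-1}$. The first is $J\lambda+R$ with $R=[m_1,J]$. By symmetry, $R$ has the form given in Section \ref{EV}, and this defines $u[C]$. The relations $Z_x+[J\lambda+R,Z]=0$ and $Z^2=-I$ determine recursively the off-diagonal and the diagonal blocks of $Z$. They give
\[
Z=J+R\lambda^{-1}-\tfrac12Q\lambda^{-2}+\tfrac14W\lambda^{-3}+\cdots .
\]
Thus $-\Psi_t\Psi^{-1}=V$, and compatibility gives \eqref{SS}.
\end{proof}

We shall identify $u[C]$ by the following consequence of uniqueness. Let $g(\lambda)$ be smooth and symmetric, and suppose that $C=g^{-1}\db g$ is admissible on $K$. Let $E$ be the frame of a solution $u$. Then $Ege^{J\omega}$ satisfies the differential equation in \eqref{dbar}, and so
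\begin{equation}\label{ident}
Ege^{J\omega}\to I\ \text{ for all }p\in K\quad\Longrightarrow\quad m[C]=Ege^{J\omega},\quad u[C]=u\ \text{ on }K .
\end{equation}

To a spectral function $r$ we attach
\[
N=\begin{pmatrix}0&r\\-r^\sharp&0\end{pmatrix},\qquad P=(I-N^2)^{-1/2},\qquad g_r=(I+N)P .
\]
The matrix $P$ is defined by its power series and is block diagonal. The matrix $g_r$ is symmetric, and
\begin{equation}\label{Cr}
C_r:=g_r^{-1}\db g_r=P(\db N)P+\left(P^{-1}\db P-PN(\db N)P\right).
\end{equation}
The first term is off-diagonal and the bracket is block diagonal. Consequently
\begin{equation}\label{Abound}
|A_{12}|\le c|e^{-2i\omega}||\db r|,\qquad A_{21}=-A_{12}^\sharp,\qquad|A_{11}|+|A_{22}|\le c\left(|\db r|+|\db r^\sharp|\right),
\end{equation}
with an absolute constant $c$.

\begin{lemma}\label{recon}
Let $0\in K$, and let $r$ be a spectral function for which $\db r$ is $K$-negligible. Then $C_r$ is admissible on $K$. If $r$ fits $u$ on $K$, then $m[C_r]=Eg_re^{J\omega}$ and $u[C_r]=u$ on $K$.
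\end{lemma}

\begin{proof}
Admissibility follows from \eqref{Abound}. Put $m=Eg_re^{J\omega}$. For large $\lambda$ we have $m_{12}=wm_{22}$, where $w\sim\hat w$. The relation $m^\sharp m=I$ then gives $m_{21}=-w^\sharp m_{11}$. The eigenvalue problems become
\begin{align*}
\partial_xm_{11}&=-qw^\sharp m_{11},&\partial_tm_{11}&=(4i\lambda^3-V_{11}+V_{12}w^\sharp)m_{11},\\
\partial_xm_{22}&=-q^\dagger w\,m_{22},&\partial_tm_{22}&=-(4i\lambda^3+V_{22}+V_{21}w)m_{22}.
\end{align*}
By \eqref{formal}, and because $q^\dagger q_x$ is real,
\[
V_{12}w^\sharp=-2i\lambda qq^\dagger+W_{11}+O(\lambda^{-1}),\qquad V_{21}w=-2i\lambda q^\dagger q+O(\lambda^{-1}).
\]
So all four coefficients are $O(\lambda^{-1})$. Since $m(0,\lambda)=g_r\to I$, we have $m\to I$ on $K$, and \eqref{ident} applies.
\end{proof}

\subsection{Reduction of the dressing to binary Darboux transformations}

\begin{proposition}\label{dense}
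Let $u_{[1]}$ be a solution on $\R^2$, and let $v$ be a solution on a rectangle $K$. Then $v$ is a limit on $K$ of quasigrammians \eqref{quasi}, with eigenvalues as in Lemma \ref{trotter}.
\end{proposition}

\begin{proof}
Translate so that $0\in K$. Let $r_0$ and $r$ be the spectral functions given by Lemma \ref{exist} for $u_{[1]}$ and $v$ on $K$. The matrix
\[
C'=\chi_\rho C_r+(1-\chi_\rho)C_{r_0}
\]
tends to $C_r$ in the norms \eqref{norm} as $\rho\to\infty$. So it suffices to approximate $u[C']$ for a fixed $\rho$.

Let $G=m[C'](0,\cdot)$, so that $G^{-1}\db G=C'$. Then $H=Gg_{r_0}^{-1}$ is symmetric and holomorphic at infinity, and $H(\infty)=I$. Lemma \ref{trotter} gives products $b_n$ which tend to $H$ uniformly on some set $|\lambda|\ge\rho'$. Put
\[
Y_n=\log(b_nH^{-1}),\qquad g_n=\exp\big((1-\chi_{2\rho'})Y_n\big)\,G,\qquad C_n=g_n^{-1}\db g_n .
\]
The matrix $g_n$ is smooth and symmetric. The difference $C_n-C'=-(\db\chi_{2\rho'})G^{-1}Y_nG$ has a fixed compact support and tends to zero uniformly. Hence $u[C_n]\to u[C']$ on $K$.

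Consider the iterated BDT of $u_{[1]}$ whose total Darboux matrix $B_n$ equals $b_n$ at the origin. Its frame is $E_n=B_nE_{[1]}b_n^{-1}$. For large $\lambda$ we have $g_n=b_ng_{r_0}$, and so $E_ng_ne^{J\omega}=B_n\,m[C_{r_0}]\to I$. By \eqref{ident}, this iterated BDT equals $u[C_n]$ on $K$.
\end{proof}

\section{Limits of quasigrammians with prescribed profiles}\label{QG}

For $D\subset\R^2$, we call $D_t=\{x:(x,t)\in D\}$ a \emph{slice} of $D$. Our main result is the following.

\begin{theorem}\label{main}
Let $D\subset\R^2$ be an open set, possibly empty, each slice of which is an interval or empty, and let $v$ be a solution on $D$. Let $\mathcal F\subset D$ be such that $\mathcal F\cap\{|t|\le n\}$ is compact for every $n$, and let $\varepsilon:\R\to(0,\infty)$ be continuous. Let $\mathcal T\subset\R$ have no finite accumulation point. For each $\tau\in\mathcal T$, let $f_\tau\in C^\infty(\R;\C)$ agree with $v(\cdot,\tau)$ on $D_\tau$.

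Then there is a solution $u$ of \eqref{SS} on $\R^2$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $u(x,\tau)=f_\tau(x)$ for all $x\in\R$ and $\tau\in\mathcal T$.
\item[\rm(ii)] $|\partial_x^j\partial_t^k(u-v)(x,t)|\le\varepsilon(t)$ for all $(x,t)\in\mathcal F$ and $j+k\le1/\varepsilon(t)$.
\item[\rm(iii)] For every solution $u_{[1]}$ on $\R^2$, there are eigenvalues $\lambda_1,\lambda_2,\ldots\in\mathbb D$ and eigenfunctions $\phi_1,\phi_2,\ldots$ of $u_{[1]}$ such that all the quasigrammians \eqref{quasi} are smooth and a subsequence of them converges to $u$ on $\R^2$.
\end{enumerate}
\end{theorem}

When $D$ is empty, the profiles $f_\tau$ are subject to no condition other than smoothness. The proof is given in Section \ref{proof}, after two preparations. Throughout, $K=\Delta\times[0,T]$ and $K'=\Delta'\times[0,T]$, with $\Delta\subset\Delta'$ and $T>0$. We translate so that $0\in\Delta$.

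\subsection{Approximation of two profiles}

We first change the initial profile outside $\Delta$ by an arbitrary amount, while hardly affecting the solution on $K$ or its final profile.

\begin{lemma}\label{oneend}
Let $f\in C^\infty(\Delta')$.

\emph{(a)} There is a solution on $K'$ with initial profile $f$.

\emph{(b)} Let $v$ be a quasigrammian with zero seed such that $v(\cdot,0)=f$ on $\Delta$. Then there are solutions $u_\epsilon$ on $K'$ with initial profile $f$ such that, as $\epsilon\to0$, we have $u_\epsilon\to v$ on $K$ and $u_\epsilon(\cdot,T)\to v(\cdot,T)$ on $\Delta'$.
\end{lemma}

\begin{proof}
Let $r_1$ be the spectral function of $f$ on $\Delta'$ given by Lemma \ref{exist}, with the support property stated there. By \eqref{damp}, $\db r_1$ is $K'$-negligible. So $u[C_{r_1}]$ is a solution on $K'$. Lemma \ref{recon}, applied to the box $\Delta'$, shows that its initial profile is $f$. This proves (a).

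Let $B$ be the total Darboux matrix of $v$. Then $w=B_{12}/B_{22}$ solves \eqref{ric}. It is holomorphic and vanishes at $\lambda=\infty$, uniformly on $K'$, so its Taylor series is $\hat w$. For large $\rho$, the spectral function $r_0=(1-\chi_\rho)w(0,\cdot)$ therefore fits $v$ on $K'$. Moreover $|r_0|\le\frac18$, and $\db r_0$ has compact support. Put $d=r_1-r_0$. By Lemma \ref{gron}(a), $d$ is $\Delta$-negligible. So is $\db d$.

Let $\chi$ be a cutoff in the variable $\Im\lambda^3/|\lambda|^2$, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-3]$. Using principal square roots, define
\[
h=(1-\chi_6)\left[\chi\,(-i\lambda^3)^{1/2}+(1-\chi)\,(i\lambda^3)^{1/2}\right].
\]
Each root is used only where the argument of its radicand lies in $[-2\pi/3,2\pi/3]$. Hence $h$ is smooth, $\Re h\ge0$, and $\Re h\ge\frac12|\lambda|^{3/2}$ for $|\lambda|\ge12$. Both $h$ and $\db h$ are polynomially bounded, and $h(-\lambda^*)=h(\lambda)^*$. Outside a bounded set, $\db h$ is supported in $\Gamma$. Now define the spectral function
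\[
r_\epsilon=r_1-e^{-\epsilon h}d=r_0+(1-e^{-\epsilon h})d .
\]

The factor $e^{-\epsilon h}$ decays faster than every exponential. By the first expression, $r_\epsilon$ fits $f$ on $\Delta'$ and $\db r_\epsilon$ is $\Delta'$-negligible. Outside a bounded set, $\db r_\epsilon$ is supported in $\Gamma$. As in (a), $u_\epsilon=u[C_{r_\epsilon}]$ is a solution on $K'$ with initial profile $f$.

By the second expression, $|r_\epsilon-r_0|\le\epsilon|hd|\le c\epsilon$ and
\[
|\db(r_\epsilon-r_0)|\le\epsilon\nu,\qquad\nu=|h||\db d|+|\db h||d| .
\]
The function $\nu$ is $\Delta$-negligible and, outside a bounded set, supported in $\Gamma$. By \eqref{damp}, it is $K$-negligible. It is also negligible for the box $\Delta'\times\{T\}$, because of the factor $e^{-8T|\lambda|^2}$. We use \eqref{Cr} on a disc containing the support of $\db r_0$, and \eqref{Abound} outside it. They show that $C_{r_\epsilon}-C_{r_0}=O(\epsilon)$ in each norm \eqref{norm} for both of these boxes. Since $u[C_{r_0}]=v$ on $K'$, Proposition \ref{dress} completes the proof.
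\end{proof}

\begin{proposition}\label{beam}
Let $v$ be a solution on $K$, and let $f^0,f^1\in C^\infty(\Delta')$ extend its initial and final profiles. Then there are solutions $v_n$ on $K'$ such that $v_n\to v$ on $K$, while $v_n(\cdot,0)\to f^0$ and $v_n(\cdot,T)\to f^1$ on $\Delta'$.
\end{proposition}

\begin{proof}
By Proposition \ref{dense}, there are solutions $v_n$ on $K'$ which tend to $v$ on $K$. We claim that any such sequence can be replaced by another one, $v_n'$, for which in addition $v'_n(\cdot,0)\to f^0$ and $(v_n'-v_n)(\cdot,T)\to0$ on $\Delta'$.

By Proposition \ref{dense} on $K'$, we may assume that each $v_n$ is a quasigrammian with zero seed. The functions
\[
f_n=f^0+\mathcal E\big((v_n-v)(\cdot,0)|_\Delta\big)
\]
tend to $f^0$ on $\Delta'$ and agree with $v_n(\cdot,0)$ on $\Delta$. Lemma \ref{oneend}(b), applied to $v_n$ and $f_n$ with $\epsilon=\epsilon_n$ small enough, proves the claim.

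We now apply the claim a second time, after the reflection $(x,t)\mapsto(-x,T-t)$. This corrects the final profiles and preserves the convergence of the initial ones.
\end{proof}

\subsection{Correction of small errors}

The next result is local and does not use integrability. Its proof, by smoothing, compactness and unique continuation, follows the approach of Zhang \cite{Zha} to boundary control of the KdV equation.

\begin{proposition}\label{local}
Let $v$ be a solution on $K$. Suppose that $f_n^0\to v(\cdot,0)$ and $f^1_n\to v(\cdot,T)$ in $C^\infty(\Delta)$. Then, for large $n$, there are solutions $v_n$ on $K$ with initial profile $f_n^0$ and final profile $f_n^1$, such that $v_n\to v$ on $K$.
\end{proposition}

\begin{proof}
All spaces in this proof are regarded as real vector spaces. Choose $a,a_1\in C_c^\infty(\R)$ with $a=1$ on $\Delta$ and $a_1=1$ near the support of $a$. For an integer $s$, put
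\[
\mathcal X^s=\{z\in C([0,T];H^s(\R)):\ a_1z\in L^2(0,T;H^{s+1})\},\qquad
\mathcal DF(t)=\int_0^te^{-(t-t')\partial_x^3}F(t')\,dt' .
\]

\emph{Linear estimates.} The smoothing estimates of Kenig, Ponce and Vega \cite{KPV} state that
\[
\|\partial_xe^{-t\partial_x^3}z_0\|_{L^\infty_xL^2_t}\le c\|z_0\|_{L^2},\qquad
\|\partial_x\mathcal DF\|_{L^\infty_tL^2_x}+\|\partial_x^2\mathcal DF\|_{L^\infty_xL^2_t}\le c\|F\|_{L^1_xL^2_t}.
\]
Let $F$ be supported in a fixed compact $x$-interval. For $s>0$ we differentiate, and for $s<0$ we write the data as sums of derivatives of $L^2$ functions. In this way we obtain, for every integer $s$,
\begin{equation}\label{smooth}
\|e^{-t\partial_x^3}z_0\|_{\mathcal X^s}\le c\|z_0\|_{H^s},\qquad\|\mathcal DF\|_{\mathcal X^{s+1}}\le c\|F\|_{L^2H^s}.
\end{equation}
By the first estimate and Minkowski's inequality, $\mathcal D:L^2H^s\to\mathcal X^s$ has norm $O(\delta^{1/2})$ on a time interval of length $\delta$. Let $\ell$ be a real-linear first-order operator in $x$, with smooth coefficients supported in the support of $a$. By contraction on short time steps, the equation $z_t+z_{xxx}+\ell z=F$ is well posed in every $\mathcal X^s$, forwards and backwards in time.

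\emph{The map to the two profiles.} Extend $v$ to a smooth function on $\R\times[0,T]$. Let $\mathcal N(u)=6|u|^2u_x+3u(|u|^2)_x$ and $\mathfrak n(z)=a\,(\mathcal N(v+z)-\mathcal N(v))$. For $s\ge1$, $\mathfrak n$ is a continuous polynomial map from $\mathcal X^s$ to $L^2H^s$. Let $\ell$ be its linear part. Consider
\begin{equation}\label{duh}
z=e^{-t\partial_x^3}\big(\mathcal E\alpha+e^{T\partial_x^3}\mathcal E\beta+\gamma\big)+\mathcal D\big(F-\mathfrak n(z)\big).
\end{equation}
Here $\alpha,\beta\in H^1(\Delta)$, and $(\gamma,F)$ lies in a finite-dimensional subspace $\mathcal Y$, to be chosen, of
\[
\mathcal C=C_c^\infty(\R)\times C_c^\infty\big((\R\setminus\Delta)\times(0,T)\big).
\]
By the implicit function theorem, \eqref{duh} has a small solution $z\in\mathcal X^1$ depending smoothly on small parameters. The function $v+z$ satisfies \eqref{SS} on $K$. The pair $\Pi=(z(0),z(T))|_\Delta$ is given by
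\begin{equation}\label{Pi}
\Pi=(\alpha,\beta)+\Big(e^{T\partial_x^3}\mathcal E\beta+\gamma,\ \ e^{-T\partial_x^3}(\mathcal E\alpha+\gamma)+\mathcal D(F-\mathfrak n(z))(T)\Big)\Big|_\Delta .
\end{equation}
The operators $e^{\pm T\partial_x^3}\mathcal E$ map $H^1(\Delta)$ continuously into $C^\infty(\Delta)$, because the Airy kernel is smooth. Together with \eqref{smooth}, this shows that the derivative of $\Pi$ with respect to $(\alpha,\beta)$ at zero is the identity of $H^1(\Delta)^2$ plus a compact operator. Its range is closed and has finite codimension.

\emph{Surjectivity.} Consider the solutions of $z_t+z_{xxx}+\ell z=F$, $z(0)=\gamma$, with $(\gamma,F)\in\mathcal C$. We claim that the pairs $(z(0),z(T))|_\Delta$ are dense in $H^1(\Delta)^2$. Let $(\zeta_0,\zeta_1)$ annihilate them, where $\zeta_0,\zeta_1\in H^{-1}(\R)$ are supported in $\Delta$. Let $\zeta\in\mathcal X^{-1}$ solve $\zeta_t+\zeta_{xxx}=\ell'\zeta$ with $\zeta(T)=\zeta_1$, where $\ell'$ is the transpose of $\ell$. Then
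\[
0=\langle\zeta_0+\zeta(0),\gamma\rangle+\int_0^T\langle\zeta,F\rangle\,dt\qquad\text{for all }(\gamma,F)\in\mathcal C .
\]
So $\zeta(0)=-\zeta_0$, and $\zeta$ is supported in $K$. In particular $\zeta=a_1\zeta\in L^2H^0$. For $\chi\in C_c^\infty(0,T)$ we have $\chi\zeta=\mathcal D(\chi'\zeta+\chi\ell'\zeta)$. By \eqref{smooth}, if $\zeta\in L^2_{\rm loc}((0,T);H^s)$ then $\zeta\in L^2_{\rm loc}((0,T);H^{s+1})$. Hence $\zeta$ is smooth for $0<t<T$.

We now use Rosier's Carleman estimate \cite{Ros}. On a rectangle $[-l,l]\times[t_1,t_2]$, there are a smooth function $\psi(x)>0$ and a constant $c$ such that
\[
\iint\left(\varrho^5|\zeta|^2+\varrho^3|\zeta_x|^2\right)e^{-2\varrho\psi}\le c\iint|\zeta_t+\zeta_x+\zeta_{xxx}|^2e^{-2\varrho\psi},\qquad\varrho=\frac{\mu}{(t-t_1)(t_2-t)},
\]
for all large $\mu$ and all smooth $\zeta$ vanishing near $x=\pm l$. Our function satisfies $|\zeta_t+\zeta_x+\zeta_{xxx}|\le c'(|\zeta|+|\zeta_x|)$. Taking $\mu$ large, we find that it vanishes on every interval $[t_1,t_2]\subset(0,T)$. By continuity $\zeta_0=\zeta_1=0$, which proves the claim.

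We can therefore choose $\mathcal Y$ so that the full derivative of $\Pi$ at zero is onto. By the submersion theorem, for large $n$ the equation $\Pi=(f_n^0-v(\cdot,0),f_n^1-v(\cdot,T))$ is solved by parameters which tend to zero in $H^1(\Delta)^2\times\mathcal Y$. The corresponding $z_n$ tend to zero in $\mathcal X^1$.

\emph{Regularity.} Suppose that $z_n\to0$ in $\mathcal X^s$ for some $s\ge1$. By \eqref{smooth}, the second term in \eqref{Pi} tends to zero in $H^{s+1}$. Hence so does $(\alpha_n,\beta_n)$, and \eqref{duh} gives $z_n\to0$ in $\mathcal X^{s+1}$. By induction this holds for every $s$, and the equation controls the time derivatives. We take $v_n=v+z_n$.
\end{proof}

\subsection{Proof of the main theorem}\label{proof}

Proposition \ref{local} cannot be applied directly to the solutions of Proposition \ref{beam}, since these need not remain bounded on $K'$. We apply it instead to two fixed solutions in thin layers at the two ends of the time interval.

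\begin{proposition}\label{strip}
Let $f^0,f^1\in C^\infty(\R;\C)$ and $T>0$.

\emph{(a)} There is a solution on $\R\times[0,T]$ with initial profile $f^0$ and final profile $f^1$.

\emph{(b)} Every solution $v$ on $K$ with initial profile $f^0|_\Delta$ and final profile $f^1|_\Delta$ is a limit on $K$ of solutions as in \emph{(a)}.
\end{proposition}

\begin{proof}
\emph{Step 1: part (b) with $\Delta'$ in place of $\R$.} By Lemma \ref{oneend}(a) and reflection, there are solutions $u^0,u^1$ on $K'$ with $u^0(\cdot,0)=f^0$ and $u^1(\cdot,T)=f^1$.

Let $\tau\to0$ along a sequence. Proposition \ref{local} on $\Delta\times[0,T/2]$ gives solutions $y_\tau\to v$ with initial profile $u^0(\cdot,\tau)$ and final profile $v(\cdot,T/2+\tau)$. Glue together $u^0$ for $t\le\tau$, then $y_\tau(x,t-\tau)$, and then $v$ for $t\ge T/2+\tau$. All derivatives of $u^0-v$ vanish on $\Delta\times\{0\}$, so the glued solutions tend to $v$ on $K$. The same can then be done at $t=T$. We may therefore assume that, for a fixed $\tau\in(0,T/2)$,
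\[
v=u^0\ \text{ on }\Delta\times[0,\tau],\qquad v=u^1\ \text{ on }\Delta\times[T-\tau,T].
\]

Proposition \ref{beam} gives solutions $v_n$ on $\Delta'\times[\tau,T-\tau]$ which tend to $v$ over $\Delta$. Their end profiles tend to $u^0(\cdot,\tau)$ and $u^1(\cdot,T-\tau)$ on $\Delta'$. Apply Proposition \ref{local} to $u^0$ on $\Delta'\times[0,\tau]$. It joins $f^0$ exactly to $v_n(\cdot,\tau)$, by solutions which tend to $u^0$. In the same way, we join $v_n(\cdot,T-\tau)$ exactly to $f^1$, by solutions which tend to $u^1$. The three pieces glue to solutions on $K'$ which have the required profiles and tend to $v$ on $K$.

\emph{Step 2: part (b).} Let $\Delta=\Delta_0\subset\Delta_1\subset\cdots$ exhaust $\R$, and fix $k$ and $\delta>0$. Starting from $v_0=v$, Step 1 gives solutions $v_j$ on $\Delta_j\times[0,T]$ with end profiles $f^0,f^1$ and
\[
\|v_{j+1}-v_j\|_{C^{k+j}(\Delta_j\times[0,T])}\le2^{-j-1}\delta .
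\]
They converge to a solution as in (a), which is within $\delta$ of $v$ in $C^k(K)$.

\emph{Step 3: part (a).} By Step 2, it suffices to find a solution on $K'$ with the given end profiles, where $\Delta'=[-1,1]$. Take $u^0,u^1$ as above and $\tau=T/3$. By the last paragraph of Step 1, it suffices to find solutions on $\Delta'\times[\tau,2\tau]$ whose end profiles tend to $u^0(\cdot,\tau)$ and $u^1(\cdot,2\tau)$.

Fix $k$. Choose three polynomials in $t$ which agree to order $k$ with $(u^0,u^0_x,u^0_{xx})(0,t)$ at $t=\tau$, and with $(u^1,u^1_x,u^1_{xx})(0,t)$ at $t=2\tau$. Use them as Cauchy data on $x=0$ for the real system $u_{xxx}=-u_t-\mathcal N(u)$. The Cauchy--Kovalevskaya theorem gives a solution $v$ near $\{0\}\times[\tau,2\tau]$. The equation shows that $(v-u^0)(x,\tau)$ and $(v-u^1)(x,2\tau)$ are $O(x^{k+1})$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near zero. Then
\[
u^0(x,\tau)+\chi(x/\delta)(v-u^0)(x,\tau)
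\]
agrees with $v(x,\tau)$ near $x=0$, and is within $O(\delta)$ of $u^0(\cdot,\tau)$ in $C^k(\Delta')$. We modify $u^1(\cdot,2\tau)$ likewise, and apply Proposition \ref{beam} with a small interval $\Delta$. Since $k$ and $\delta$ are arbitrary, this gives the required solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a time $t_0$. If $\mathcal F_{t_0}$ is empty, then so are the nearby slices. Otherwise, since $D_{t_0}$ is an interval, there is an interval $\Delta\subset D_{t_0}$ containing $\mathcal F_{t_0}$ in its interior. Then $\mathcal F_t\subset\Delta\subset D_t$ for $t$ near $t_0$.

By compactness, there is an increasing sequence $(t_j)_{j\in\mathbb Z}$ which contains $\mathcal T$, tends to $\pm\infty$, and has the following property. For each $j$ there is a set $\Delta_j$, either empty or a compact interval of positive length, such that
\[
\mathcal F\cap\{t_j\le t\le t_{j+1}\}\subset\Delta_j\times[t_j,t_{j+1}]\subset D .
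\]
If $t_j\notin\mathcal T$, choose any $f_{t_j}\in C^\infty(\R;\C)$ which equals $v(\cdot,t_j)$ on $\Delta_{j-1}\cup\Delta_j$. Proposition \ref{strip} gives a solution on each strip $\R\times[t_j,t_{j+1}]$ with end profiles $f_{t_j}$ and $f_{t_{j+1}}$. Since $\varepsilon$ has a positive minimum on $[t_j,t_{j+1}]$, this solution can be chosen to satisfy (ii) there. Gluing all the strips gives a solution $u$ with properties (i) and (ii).

For (iii), put $n_0=0$ and apply Proposition \ref{dense} repeatedly. At stage $j$ we use the seed $u_{[n_{j-1}+1]}$ and eigenvalues whose real parts have not occurred before. This gives $u_{[n_j+1]}$ within $1/j$ of $u$ in $C^j([-j,j]^2)$. Together, these steps form a single chain of BDTs starting from $u_{[1]}$.
\end{proof}

\section{Particular solutions}\label{PS}

\subsection{Solutions that leave and rejoin the vacuum}

Let $f\in C^\infty(\R;\C)$ and $T>0$ be arbitrary. Prescribe the profiles $0,f,0$ at the times $-T,0,T$, and glue to the zero solution. We obtain a solution on $\R^2$ with
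\[
u(x,0)=f(x),\qquad u(x,t)=0\quad\text{for }|t|\ge T .
\]
If instead we join $f$ to itself in time $T$ and repeat, we obtain a solution of period $T$ through $f$. More generally, any two solutions on $\R^2$ are the past $t\le0$ and the future $t\ge T$ of a single solution.

To illustrate (i) and (ii) together, let $v$ be any solution on $\R^2$, such as a breather of \cite{NY}. Take $D=\{|x|<|t|+2\}$ and $\mathcal T=\mathbb Z$. Theorem \ref{main} gives a solution which differs from $v$ by at most $e^{-t^2}$ on $|x|\le|t|+1$, and whose profile has compact support at every integer time.

\subsection{A solution which cannot be approximated}

By passing through a plane wave, we now show that the hypothesis on the slices is needed.

\begin{theorem}\label{sharp}
Let $D\subset\R^2$ be the interior of its closure, and let $u_{[1]}$ be a solution on $\R^2$. The quasigrammians \eqref{quasi} are dense among the solutions on $D$ if and only if every slice of $D$ is an interval or empty. If this condition fails, then not even the set of all solutions on $\R^2$ is dense.
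\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that some slice is disconnected. Every point outside $D$ is a limit of points outside its closure. So, after a translation in time, there are $a<b$, $T>0$ and $\Delta\subset(a,b)$ such that
\[
\{a,b\}\times[-T,4T]\subset D,\qquad(\Delta\times\{0\})\cap D=\emptyset .
\]
Take a smooth real function $f$, supported in $\Delta$, with $\sqrt2\int f\,dx=\pi/2$. By Proposition \ref{strip} and gluing, there is a solution $v$ for $t\ge0$ such that
\[
v(\cdot,0)=f,\qquad v=e^{i(x-5t)}\ \ (T\le t\le2T),\qquad v=0\ \ (t\ge3T).
\]
Put $v=0$ for $t<0$. Then $v$ is a solution on $D$. Assume that it is the limit on $D$ of solutions $u_n$ on $\R^2$.

We shall use a consequence of the Phragm\'en--Lindel\"of principle. If a function is holomorphic and of exponential type outside a disc, and decays faster than every exponential along a ray, then it is zero.

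Let $X_n(t,\lambda)$ be the transfer matrix of $L$ from $x=a$ to $x=b$ for $u_n$. Let $Y(t,\lambda)$ be that of $v$, for $t\ge0$. Because $R$ is skew-Hermitian, each such matrix satisfies
\begin{equation}\label{transfer}
|X^{\pm1}|\le e^{(b-a)|\Im\lambda|},\qquad X_t=-V|_{x=b}\,X+X\,V|_{x=a}.
\end{equation}
By Montel's theorem at $t=0$ and the differential equation, a subsequence of $X_n$ converges for $-T\le t\le4T$. The limit $X$ is entire in $\lambda$ and satisfies \eqref{transfer} with the matrix $V$ of $v$. In particular $X(-T)=e^{4J\lambda^3T}X(0)e^{-4J\lambda^3T}$. Both $X(-T)$ and $X(0)$ have exponential type, so $X(0)$ is block diagonal.

For $t\ge0$, the matrix $Z=Y^{-1}X$ has exponential type and satisfies $Z_t=[Z,V|_{x=a}]$. The same argument on $[3T,4T]$ shows that $Z(3T)$ is block diagonal. Hence the entire function $\zeta_0(\lambda)=Z_{22}(3T,\lambda)$ is an eigenvalue of $Z(t,\lambda)$ for all $t\in[0,4T]$.

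On $[T,2T]$, use the gauge $G=\diag(v,v^*,1)$. It turns $U$ and $V$ into commuting matrices $\tilde U,\tilde V$ which do not depend on $(x,t)$, with
\[
\tilde U=\begin{pmatrix}i(\lambda+1)&0&-1\\0&i(\lambda-1)&-1\\1&1&-i\lambda\end{pmatrix},\qquad\tilde V=4J\lambda^3+O(\lambda^2).
\]
The values $Z_1,Z_2$ of $G^{-1}ZG$ at $x=a$ and $t=T,2T$ satisfy $Z_2=e^{-T\tilde V}Z_1e^{T\tilde V}$. For $z\ne\pm1$, put
\[
2\lambda(z)=-z+\frac1{z-1}+\frac1{z+1},\qquad\mathbf e(z)=\Big(\frac{i}{z-1},\frac{i}{z+1},1\Big)^T .
\]
Then $\tilde U\mathbf e=i(\lambda+z)\mathbf e$. For generic $\lambda$, the three values of $z$ give an eigenbasis with distinct eigenvalues. Hence $\tilde V\mathbf e=\mu(z)\mathbf e$, where $\mu=-4i\lambda^3+O(\lambda^2)$ as $z\to\infty$.

Let $\pi_z$ be the projection onto $\C^2\oplus0$ along $\mathbf e(z)$. Then $\pi_z\tilde V=V'\pi_z$, where $V'=4i\lambda^3I+O(\lambda^2)$ as $z\to\infty$. It follows that
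\[
|\pi_zZ_1\mathbf e|=|e^{T(V'-\mu)}\pi_zZ_2\mathbf e|\le\exp\left(-8T\Im\lambda^3+O(|\lambda|^2)\right).
\]
The function $\pi_zZ_1\mathbf e$ has exponential type in $z$. So it vanishes for large $z$, and by analytic continuation for all $z\ne\pm1$. Thus $Z_1\mathbf e=\zeta(z)\mathbf e$, with $\zeta$ holomorphic on the connected set $\C\setminus\{\pm1\}$.

Over a small disc of generic $\lambda$, the product of the three branches of $\zeta-\zeta_0$ is zero. So one branch vanishes identically, and hence $\zeta(z)=\zeta_0(\lambda(z))$ for all $z$. Therefore $Z_1$ is a scalar matrix, and so is $Z(0)$. It follows that $Y(0)$ is block diagonal and invertible. But at $t=\lambda=0$ we have $Y=\exp(-\int R\,dx)$, and so $Y_{22}=\cos(\sqrt2\int f\,dx)=0$. This is a contradiction.
\end{proof}

\section{Conclusion}\label{Con}

We have shown that the binary Darboux transformation of \cite{NY}, iterated indefinitely from any smooth global seed, yields solutions of the SS equation with arbitrary smooth profiles at any discrete set of times. These solutions can at the same time approximate a given local solution. Among domains which are the interior of their closure, we have found exactly those on which such approximation is always possible.

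The theorem gives no control as $x\to\pm\infty$, and the solutions are far from unique. Some loss of this kind is unavoidable, since solutions which remain in $H^3(\R)$ conserve $\int|u|^2dx$, whereas our profiles are unrelated to one another. We also have no estimate of the number of Darboux steps needed for a given accuracy. It would be interesting to find this number, and the least growth in $x$ with which two given profiles can be joined.

\end{document}
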